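\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Flexible affine cones without flexible polar coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the flexibility criterion of Micha\l ek, Perepechko and S\"u\ss\
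for affine cones. The base need not be normal, and its charts may be replaced
by generic level sets of non-homogeneous functions. We also give a necessary
and sufficient condition in terms of a single cylinder. Non-homogeneous
functions cannot be avoided: we construct a flexible cone over a smooth surface
on which all homogeneous $\G_a$-actions preserve a common divisor.
\end{abstract}

\maketitle

We work over an algebraically closed field $\kk$ of characteristic zero, and
varieties are irreducible. An affine variety over a field $K\supset\kk$ is
\emph{flexible} if its locally nilpotent $K$-derivations (LNDs), that is, the
velocity fields of its $\G_a$-actions, generate the tangent sheaf on the regular
locus. Over $\kk$ and in dimension at least two, this holds if and only if the
group $\SAut$ generated by these actions is transitive on the regular locus.
The group is then $m$-transitive there for all $m$ \cite[Theorem~0.1]{AFKKZ}.

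Let $Y$ be a projective variety of positive dimension, embedded with hyperplane
class $H$, and let $X$ be the affine cone over $Y$. We call the fibers of
$\pi\colon X\setminus\{0\}\to Y$ \emph{rays}. An open subset of $Y$ is
\emph{polar} if it is the complement of a divisor in $|nH|$ for some $n>0$.
A $\G_a$-action on $X$ is \emph{homogeneous} if its LND is homogeneous.

Micha\l ek, Perepechko and S\"u\ss\ proved that $X$ is flexible when $Y$ is
normal and covered by flexible polar charts \cite[Theorem~1.4]{MPS}. Related
criteria are due to Perepechko \cite[Theorem~5]{P13}, \cite[Theorem~2.4]{P21},
to Shakhmatov and Truong \cite[Section~3]{ST}, and to Kim, Lee and Sawahara
\cite[Section~2]{KLS}. To conclude flexibility, each of them requires a covering
of $Y_\reg$ by polar subsets with non-trivial $\G_a$-actions.

Our criterion does not require such a covering. Let $h\in\kk[X]$ be a non-zero
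function with $h(0)=0$, not necessarily homogeneous. Its generic fiber
\[
U_h=\Spec\bigl(\kk[X]\otimes_{\kk[h]}\kk(h)\bigr)
\]
is an affine variety over $\kk(h)$, which we call a \emph{multichart}. It
\emph{covers} a point $y\in Y$ if $h$ is not identically zero on the ray over
$y$. For a linear form $h$, the multichart is the usual chart
$Y\setminus\{h=0\}$ with scalars extended. The next two theorems are proved in
Section~\ref{sec:criteria}.

\begin{theorem}\label{thm:criterion}
If a projective variety $Y$, not necessarily normal, is covered by flexible
multicharts, then the affine cone $X$ over $Y$ is flexible.
\end{theorem}

The second theorem is an exact criterion. Its assumption on invertible functions
is necessary for flexibility, and it holds automatically if $Y$ is smooth in
codimension one.

\begin{theorem}\label{thm:exact}
Suppose that $X$ is not an affine space and that all invertible functions on
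$X_\reg$ are constant. The following conditions are equivalent.
\begin{enumerate}
\item The cone $X$ is flexible.
\item There is a principal open subset $X_h\cong Z\times\A^1$ of $X$, contained
in $X_\reg$, such that any two points of $Y_\reg$ are joined by a chain of curves
$\pi(\{z\}\times\A^1)$.
\item There is an LND on $X$ whose homogeneous components span the tangent space
at every point of $X_\reg$.
\end{enumerate}
\end{theorem}

The closest earlier statement is in \cite[Section~3]{ST}: an affine variety is
flexible if and only if its regular locus has a transversal covering by
principal cylinders. For a cone, one cylinder is enough, and only its projection
to $Y$ has to be examined.

A normal cone has a non-trivial $\G_a$-action exactly when its base contains a
polar cylinder \cite{KPZ}. One might therefore expect every flexible cone to come
from a polar covering, at least when $Y$ is smooth. Our main application of
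Theorem~\ref{thm:criterion} disproves this.

\begin{theorem}\label{thm:surface}
There are a smooth projective rational surface $Y$, a very ample divisor $H$ and
a $(-1)$-curve $E\subset Y$ with the following properties.
\begin{enumerate}
\item The surface $Y$ is covered by flexible multicharts, so the cone $X$ is
flexible.
\item Every polar subset that meets $E$ has non-negative logarithmic Kodaira
dimension. In particular, it has no non-trivial $\G_a$-action.
\item Every homogeneous $\G_a$-action on $X$ preserves the cone over $E$.
\end{enumerate}
\end{theorem}

Thus none of the polar covering criteria listed above has a converse, and
Theorem~\ref{thm:criterion} is strictly stronger than the criterion of \cite{MPS}
already for smooth surfaces. By (iii), no argument using only homogeneous actions
can establish the flexibility of this cone.

The surface is constructed in Section~\ref{sec:surface}. Parts (ii) and (iii) are
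proved in Section~\ref{sec:polar}, and part (i) in Section~\ref{sec:multi}.
Section~\ref{sec:weighted} shows that on a flexible weighted cone the homogeneous
actions need not even have an open orbit.

\section{Flexibility criteria}\label{sec:criteria}

We use three facts about a group generated by connected algebraic groups of
automorphisms of a variety $V$
\cite[Proposition~1.3, Corollary~1.11, Theorem~1.15]{AFKKZ}. Its orbits are
locally closed. The orbit of a smooth point is open if the velocity fields span
the tangent space there. If the group is transitive and $V_1,V_2\subset V$ are
locally closed with $\dim V_1+\dim V_2<\dim V$, then some translate of $V_2$
misses $V_1$.

The homotheties normalize $\SAut(X)$, and we put $G=\G_m\cdot\SAut(X)$.

\begin{lemma}\label{lem:lift}
Let a flexible multichart $U_h$ cover a point $y\in Y_\reg$. At a general point
of the ray over $y$, the span of the LNDs of $X$ contains $\ker dh$, and this
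hyperplane is transversal to the ray.
\end{lemma}
\begin{proof}
Since $h(0)=0$, the function $h$ is non-constant on the ray. This gives
transversality. It also shows that the generic point of the ray is a point of
$U_h$. This point is smooth, so the LNDs of $U_h$ span $\ker dh$ there. Each of
them preserves $\kk[X]$ after multiplication by a suitable non-zero polynomial in
$h$, and it remains locally nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If the vertex is smooth, then $X$ is an affine space. Otherwise $X_\reg$ is a
union of rays. By Lemma~\ref{lem:lift}, each of them contains a point whose
$G$-orbit is open. Hence $G$ is transitive on $X_\reg$.

Let $U_{h_i}$ be the given multicharts. The homothetic translates of the $h_i$
also define flexible multicharts. They span the same vector space as the
homogeneous components of the $h_i$, and these components have no common zero on
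$Y$. So the translates generate an algebra of transcendence degree
$\dim X\geq2$, and two of them, say $h$ and $h'$, are algebraically independent.
At a general point of $X$ the LNDs therefore span $\ker dh+\ker dh'$, which is
the whole tangent space. So $\SAut(X)$ has an open orbit. This orbit is unique,
hence $G$-invariant, hence equal to $X_\reg$.
\end{proof}

\begin{remark}\label{rem:general}
The proof works for any positive grading of $\kk[X]$, with the non-trivial
$\G_m$-orbits as rays. It uses only that the rays in $X_\reg$ are covered and
that two homogeneous components of the $h_i$ are algebraically independent.

A flexible polar chart $U=Y\setminus\{h=0\}$ gives a flexible multichart whatever
the degree of $h$. Indeed, $U_h\to U_{\kk(h)}$ is finite and \'etale, and
$\G_a$-actions lift to such covers.
\end{remark}

\begin{example}
Let $Y$ be the tangential variety of a Segre--Veronese variety of dimension
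$d\geq2$ whose Veronese degrees are all at least $3$. The monomial description in
\cite[Section~2]{MPS} covers $Y$ by complements of hyperplane sections isomorphic
to $\A^d\times\Spec(\kk+\mathfrak m^2)$, where
$\mathfrak m=(u_1,\dots,u_d)\subset\kk[u_1,\dots,u_d]$. These charts are not
normal. They are flexible, since the flows of $u_j^2\partial/\partial u_i$,
$i\neq j$, generate a transitive group on $\A^d\setminus\{0\}$. So the cone over
$Y$ is flexible.
\end{example}

The next lemma is a variant of \cite[Lemma~1.1]{MPS}.

\begin{lemma}\label{lem:units}
Under the assumptions of Theorem~\ref{thm:exact}, if $G$ is transitive on
$X_\reg$, then $X$ is flexible.
\end{lemma}
\begin{proof}
Let $O\subset X_\reg$ be an $\SAut(X)$-orbit. If $O\neq X_\reg$, then its
stabilizer in $\G_m$ is a finite group $\mu_d$. The morphism
$(\G_m\times O)/\mu_d\to X_\reg$ is bijective with smooth target, so it is an
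isomorphism. Then $(\lambda,x)\mapsto\lambda^d$ is a non-constant invertible
function on $X_\reg$, a contradiction.
\end{proof}

The argument for the following lemma comes from \cite[Section~4]{AFKKZ}.

\begin{lemma}\label{lem:covectors}
If $X$ is flexible, then for every $N$ the group $\SAut(X)$ is transitive on the
variety $V$ of $N$-tuples of non-zero cotangent vectors at pairwise distinct
smooth points.
\end{lemma}
\begin{proof}
By $N$-transitivity, it suffices to consider covectors over one general tuple
$(x_1,\dots,x_N)$. Let $m=\dim X$, and choose LNDs $\partial_1,\dots,\partial_m$
that are independent at a general point. Each $\ker\partial_i$ has transcendence
degree $m-1\geq1$. So it separates the $x_j$, and its differentials at $x_j$ give
all covectors $\beta$ that annihilate $\partial_i(x_j)$.

Choose $a\in\ker\partial_i$ with $a(x_j)=0$ and $da(x_j)=\beta$, vanishing to
order two at the other points. Then $\exp(a\partial_i)$ fixes all $N$ points. It
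acts on $T_{x_j}X$ by $v\mapsto v+\beta(v)\partial_i(x_j)$ and trivially on the
other tangent spaces. These transvections generate $\prod_j\SL(T_{x_j}X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The homogeneous components of an LND span the same space as its conjugates by
homotheties, so (iii) implies (i).

Consider a cylinder $X_h\cong Z\times\Spec\kk[s]$. The unit $h$ is constant on its
lines. For $r\gg0$, the derivation $\partial=h^r\partial/\partial s$ is an LND of
$X$ whose non-trivial orbits are exactly these lines. Thus (ii) makes $G$
transitive on $X_\reg$, and (i) follows from Lemma~\ref{lem:units}.

Assume (i). A non-zero LND gives a principal cylinder, which lies in $X_\reg$
after shrinking its base. Let $\partial$ be associated with it as above. Put
$N=2\dim X+1$ and fix distinct $\lambda_1,\dots,\lambda_N\in\G_m$. In the variety
$V$ of Lemma~\ref{lem:covectors}, the tuples
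$(\lambda_1\beta,\dots,\lambda_N\beta)$ of homothetic translates of one covector
form a subset $V_1$ of dimension $2\dim X$. The tuples whose members all
annihilate $\partial$ form a subset $V_2$ of codimension $N$. Hence
$V_1\cap gV_2=\emptyset$ for some $g\in\SAut(X)$.

This says that the conjugates of $g_*\partial$ by the $\lambda_j^{-1}$ span every
tangent space of $X_\reg$, which proves (iii). Their flows generate a transitive
group on $X_\reg$. Each non-trivial orbit of one of these flows has the same
projection to $Y$ as a line of the cylinder $g(X_h)$. This proves (ii).
\end{proof}

We will need the flexibility of Danielewski surfaces, cf.\ \cite{KZ}, over a
field that is not algebraically closed.

\begin{lemma}\label{lem:dan}
Let $p\in K[\xi]$ be non-constant and without multiple roots. Then the surface
$\{\eta\zeta=p(\xi)\}$ is flexible over $K$.
\end{lemma}
\begin{proof}
The LNDs $\partial_1=\eta\partial_\xi+p'\partial_\zeta$ and
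$\partial_2=\zeta\partial_\xi+p'\partial_\eta$ are independent where $p'\neq0$.
At any other point $\eta\neq0$, so $\exp(c\partial_1)$ moves the point into this
locus for general $c\in\kk$.
\end{proof}

\section{A polarized rational surface}\label{sec:surface}

Let $\Sigma$ be the smooth toric surface with coordinates $t,w$ whose invariant
curves, in the order of adjacency, are listed below. The table also defines a
divisor $L$ on $\Sigma$.
\[
\begin{array}{l|ccccccc}
 & S_0&E_0&E_4&E_3&E_2&E_1&S_\infty\\ \hline
\text{order of }t&0&1&4&3&2&1&0\\
\text{order of }w&1&0&-1&-1&-1&-1&-1\\
\text{self-intersection}& &-4&-1&-2&-2&-2& \\
\text{coefficient in }L&0&0&17&18&23&30&38\\
\text{degree of }L& &17&1&4&2&1&
\end{array}
\]
The surface $\Sigma$ is obtained from $\A^1_t\times\PP^1_w$ by blowing up the
ideals $(t,w^{-r})$ for $1\leq r\leq4$. We denote by $f$ the section with divisor
$L$.

Complete $\Sigma$ to a surface over $\PP^1_t$ by a smooth fiber $F$ at infinity.
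Choose distinct $t_1,\dots,t_{6000}\in\kk^*$. Over each $t_i$ blow up a point.
Let $C_i$ be the exceptional curve and $A_i$ the strict transform of the fiber.
Then blow up two distinct points of $C_i\setminus A_i$, with exceptional curves
$B_i$ and $B_i'$. Let $Y$ be the resulting surface and $\sigma$ the composition
of these blowups. Strict transforms keep their names. We put $E=E_4$ and
\[
H=\sigma^*L-\sum_i\,(15C_i+22B_i+22B_i')+MF,\qquad M\gg0.
\]
Only finitely many lower bounds on $M$ will be imposed.

The fiber over $t_i$ is reduced. It consists of the $(-3)$-curve $C_i$ and three
disjoint $(-1)$-curves $A_i,B_i,B_i'$ meeting it, which we call \emph{leaves}.
We have
\begin{equation}\label{eq:degrees}
H\cdot A_i=23,\qquad H\cdot B_i=H\cdot B_i'=7,\qquad H\cdot C_i=1,\qquad
H\cdot F=38.
\end{equation}

\begin{lemma}
The divisor $H$ is very ample for $M\gg0$.
\end{lemma}
\begin{proof}
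It suffices to show that $H$ is very ample relative to $\PP^1_t$. Near $t=0$ it is
a relatively ample divisor on a smooth toric surface. Near $t_i$, contracting all
components of the fiber but one gives four $\PP^1$-bundles. The surface embeds in
their fiber product, and $H$ is locally the restriction of
$\mathcal O(23,7,7,1)$.
\end{proof}

\subsection*{Frames}
A divisor class on $Y$ is determined, up to multiples of $F$, by its degrees on
the components of the fibers. Matrices in $\SL_2(\kk[t])$ that are congruent to
the identity modulo $t$ act on $\Sigma$ and preserve the class of $L$. Their jets
at finitely many points of $\kk^*$ can be prescribed freely, because
$\SL_2(\kk[t])\to\SL_2(\kk[t]/I)$ is onto for every ideal $I$.

We may therefore choose $w$ and $f$ so that $S_0$ meets every $B_i$ on $Y$. We
call such a choice a \emph{$0$-frame}, with \emph{marked section} $S_0$. Likewise
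there are \emph{$\infty$-frames}, whose marked section $S_\infty$ meets every
$B_i$. The table and the formula for $H$ on $Y\setminus F$ hold in every frame.

\begin{lemma}\label{lem:order}
Let $\chi$ be a section of $L$ near the fiber over $t_i$ that vanishes to order
$s$ along the marked section $S$. As a rational section of $H$, it has order at
least $s-22$ along each of $C_i,B_i,B_i'$.
\end{lemma}
\begin{proof}
Near this fiber, $\sigma^*S=S+C_i+2B_i+B_i'$.
\end{proof}

\begin{proposition}\label{prop:planes}
For $M\gg0$, the set $Y\setminus E$ is covered by complements of hyperplane
sections that are isomorphic to $\A^2$.
\end{proposition}
\begin{proof}
A fixed section of $H$ over $Y\setminus F$ extends to $Y$ and vanishes on $F$ once
$M$ is large. The same holds with another smooth fiber in place of $F$, and a
substitution $t\mapsto t/(1-ct)$ moves that fiber to infinity without changing
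the form of the construction. By quasi-compactness, it is thus enough to find,
for each $y\notin E\cup F$, a section over $Y\setminus F$ whose non-vanishing
locus is an affine plane containing $y$.

Consider the section $f$ in an $\infty$-frame, and the sections $ft^5w^{33}$,
$ft^7w^{37}$, $ft^8w^{38}$ in a $0$-frame. By Lemma~\ref{lem:order} they vanish
on all $C_i,B_i,B_i'$. So their non-vanishing loci are the toric planes of
$\Sigma$ centered at $S_0\cap E_0$, $E_3\cap E_2$, $E_2\cap E_1$ and
$E_1\cap S_\infty$. These cover the fiber over $0$ outside $E$. If $y$ lies on a
smooth fiber, we take $f$ in an $\infty$-frame with $y\notin S_\infty$.

Now let $y$ lie over $t_i$. In this fiber contract the three leaves, and elsewhere
apply $\sigma$. The result is an elementary transform of $\Sigma$. It is
isomorphic to $\Sigma$, by $w\mapsto(1-t/t_i)w$ in an $\infty$-frame. With respect
to this contraction, the $i$-th summand in the formula for $H$ becomes
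$23A_i+7B_i+7B_i'$.

Choose the coordinate $w$ so that $A_i,B_i,B_i'$ lie over $w=\infty,0,1$ and so
that $S_\infty$ meets $B_l$ for all $l\neq i$. For a general choice of the
first-order jet at $t_i$ and of $c\in\kk$, the strict transforms of the lines
$w=\infty,0,1,c$ miss $y$. The section
\[
f\,w^7(w-1)^7(w-c)
\]
has order $23$ along $S_\infty$. It vanishes exactly on these four lines, on
$E_1,\dots,E_4$, and on $C_l,B_l,B_l'$ for $l\neq i$.

Put $v=1/(w-c)$, and let $P(v)$ be a cubic defining the lines $w=\infty,0,1$. The
non-vanishing locus is obtained from $\Spec\kk[t,v]$ by blowing up $(t-t_i,P)$ and
removing the strict transform of $\{P=0\}$. It is the plane
$\Spec\kk[(t-t_i)/P,\,v]$, and it contains $y$.
\end{proof}

\section{Polar subsets}\label{sec:polar}

\begin{proposition}\label{prop:kodaira}
If $D\in|nH|$, $n>0$, does not contain $E$, then
$\bar\kappa(Y\setminus D)\geq0$.
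\end{proposition}

For the proof, let $\alpha_1,\dots,\alpha_{38n}\in\overline{\kk(t)}$ be the points
of $D$ on the geometric generic fiber, repeated according to multiplicity. Here
$w$ is any coordinate on the generic fiber for which these points are finite.

\begin{lemma}\label{lem:mult}
No value occurs more than $21n$ times among the $\alpha_j$. Consequently, for
numbers $x_j\in[0,1]$ with sum $s$ we have
\begin{equation}\label{eq:sum}
\sum_{\alpha_j\neq\alpha_l}x_jx_l\geq s(s-21n),
\end{equation}
where the sum runs over ordered pairs $(j,l)$.
\end{lemma}
\begin{proof}
A component of $D$ of degree at least two over $\PP^1_t$ has coefficient at most
$19n$. A section meets $E_0$ or $E_1$, so it meets one of the divisors
\[
E_0+4E_4,\qquad 4E_4+3E_3+2E_2+E_1.
\]
Both have $H$-degree $21$ and non-negative intersection with every irreducible
curve other than $E$. Intersecting with $D$ bounds the coefficient of the section
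by $21n$. Inequality \eqref{eq:sum} follows by summing first over $l$.
\end{proof}

Let $m$ be the number of ordered pairs with $\alpha_j\neq\alpha_l$, so that
$0<m\leq1444n^2$. Put
\[
\omega=\prod_{\alpha_j\neq\alpha_l}\omega_{jl},\qquad
\omega_{jl}=d\log\frac{w-\alpha_j}{w-\alpha_l}\wedge dt
=\frac{(\alpha_j-\alpha_l)\,dw\wedge dt}{(w-\alpha_j)(w-\alpha_l)}.
\]
The factors do not depend on the choice of $w$, and their product is Galois
invariant. So $\omega$ is a non-zero rational section of $mK_Y$. Its horizontal
poles lie in $D$.

\begin{lemma}\label{lem:vanishing}
If $\Gamma$ is a component of the fiber over $t_i$ not contained in $D$, then
$\ord_\Gamma\omega\geq n^2/2$.
\end{lemma}
\begin{proof}
We omit the index $i$ from the curves. Extend $\ord_{t_i}$ to a valuation $v$ of
$\overline{\kk(t)}$. Contract the three leaves. On the resulting $\PP^1$-bundle
choose $w$ so that $v(\alpha_j)\geq0$ for all $j$ and each leaf $\Lambda$ lies
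over a finite point $w=w_\Lambda$. Put
\[
\lambda_j^\Lambda=\min\{1,\,v(\alpha_j-w_\Lambda)\}\in[0,1].
\]
We extend $\ord_C$ and $\ord_\Lambda$ to $\overline{\kk(t)}(w)$ as the Gauss
valuations giving $w-w_\Lambda$ the values $0$ and $1$. Then $w-\alpha_j$ has
order $0$ along $C$ and order $\lambda_j^\Lambda$ along $\Lambda$. The form
$dw\wedge dt$ has orders $0$ and $1$. Since
$v(\alpha_j-\alpha_l)\geq\min\{\lambda_j^\Lambda,\lambda_l^\Lambda\}
\geq\lambda_j^\Lambda\lambda_l^\Lambda$, we get
\begin{equation}\label{eq:orders}
\ord_C\omega_{jl}\geq\lambda_j^\Lambda\lambda_l^\Lambda,\qquad
\ord_\Lambda\omega_{jl}\geq(1-\lambda_j^\Lambda)(1-\lambda_l^\Lambda).
\end{equation}
The sum $\sum_j\lambda^\Lambda_j$ is the intersection number of $\Lambda$ with the
horizontal part of $D$. Writing $d_C,d_\Lambda\geq0$ for the coefficients in $D$,
we obtain
\begin{equation}\label{eq:mass}
\sum_j\lambda_j^\Lambda=nH\cdot\Lambda-d_C+d_\Lambda .
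\end{equation}
We now combine \eqref{eq:degrees}--\eqref{eq:mass}.

If $\Gamma=C$, then $d_C=0$. The numbers $x_j=\lambda_j^A$ have sum at least
$23n$, so $\ord_C\omega\geq46n^2$.

If $\Gamma$ is a leaf, the numbers $x_j=1-\lambda_j^\Gamma$ have sum
$s=38n-nH\cdot\Gamma+d_C$. If $\Gamma$ is $B$ or $B'$, or if $d_C\geq13n/2$, then
$s\geq43n/2$ and $\ord_\Gamma\omega\geq43n^2/4$.

There remains the case $\Gamma=A$ with $d_C<13n/2$. By \eqref{eq:mass}, more than
$n/2$ of the $\alpha_j$ reduce to $w_B$, and more than $n/2$ reduce to $w_{B'}$.
All of them have $\lambda^A_j=0$. Taking one point from each group gives more than
$n^2/2$ ordered pairs with $\ord_A\omega_{jl}\geq1$. The other pairs contribute
non-negative orders.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kodaira}]
Consider the rational pluricanonical form
\[
\Omega=\omega^{3000}\prod_{i=1}^{6000}(t-t_i)^{-m}.
\]
Over a finite extension of $\kk(Y)$, it is a constant multiple of the product of
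the $3000m$ forms
\[
d\log\frac{w-\alpha_j}{w-\alpha_l}\wedge d\log\frac{t-t_{2r-1}}{t-t_{2r}},
\qquad \alpha_j\neq\alpha_l,\quad 1\leq r\leq3000.
\]
Having at most logarithmic poles can be tested after a finite extension. So
$\Omega$ has at most logarithmic poles along every divisor on every smooth model
of $Y$.

It remains to see that $\Omega$ is regular on $Y\setminus D$. It has no horizontal
poles there. It has no poles over $t_i$ outside $D$, by Lemma~\ref{lem:vanishing}
and the inequality $1500n^2\geq m$. At any other point of $\PP^1_t$, including
infinity, let $T$ be a local parameter. Each of the above factors is $T$ times a
form with at most logarithmic poles along the fiber, so $\Omega$ is regular along
all components of that fiber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}(ii) and (iii)]
Part (ii) is Proposition~\ref{prop:kodaira}. Let $\partial\neq0$ be a homogeneous
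LND on $X$. Its kernel contains a non-zero homogeneous function $h$ of some degree
$n>0$, with divisor $D\in|nH|$. A general orbit is an affine line in
$X\setminus\{h=0\}$, and it cannot lie in a ray. So $Y\setminus D$ is dominated by
the product of a curve with $\A^1$, and $\bar\kappa(Y\setminus D)=-\infty$. Hence
$E\subset D$. The cone over $E$ is then a component of the invariant hypersurface
$\{h=0\}$, so it is invariant.
\end{proof}

\section{Non-homogeneous charts}\label{sec:multi}

To finish the proof of Theorem~\ref{thm:surface}, we cover $E$ by two flexible
multicharts. We contract $E$, move a chart by an automorphism of the new cone, and
return to $X$ by an affine modification in the sense of \cite{KZ}.

Let $\rho\colon Y\to Y'$ contract $E$ to the point $y_0=E_0\cap E_3$. Define $H'$
on $Y'$ by the same formula as $H$, with $L$ replaced by
\[
L'=17E_3+23E_2+30E_1+38S_\infty .
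\]
Its degrees on $E_0,E_3,E_2,E_1$ are $17,6,1,1$, so $H'$ is ample for $M\gg0$.
Moreover,
\begin{equation}\label{eq:compare}
H=\rho^*H'+E_3 .
\end{equation}
Let $\widetilde X$ and $X'$ be the spectra of the section rings of $H$ and $H'$.
The variety $\widetilde X$ is the normalization of $X$, and the two agree away
from the vertex.

\subsection*{Two shears}
Over the toric plane centered at $y_0$ in an $\infty$-frame, the cone $X'$ is
$\G_m\times\A^2$ with coordinates
\[
\tau_0=fw^{17},\qquad x_0=tw^3,\qquad z_0=w^{-1}.
\]
Here $E_0=\{x_0=0\}$ and $E_3=\{z_0=0\}$. Over the toric plane centered at
$y_1=E\cap E_3$ in a $0$-frame, the cone $\widetilde X$ has coordinates
\[
\tau_1=ftw^{21},\qquad x_1=t^{-1}w^{-4},\qquad z_1=tw^3.
\]
Here $E_3=\{x_1=0\}$ and $E=\{z_1=0\}$.

\begin{lemma}\label{lem:shears}
For $M\gg0$, the shears $(\tau_e,x_e,z_e)\mapsto(\tau_e,x_e+\tau_e,z_e)$, $e=0,1$,
extend to automorphisms $\gamma_0$ of $X'$ and $\gamma_1$ of $\widetilde X$ that
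fix the vertices.
\end{lemma}
\begin{proof}
Write $\delta_e=\tau_e\,\partial/\partial x_e=\chi_e\theta_e$, where
$\theta_e=x_e\,\partial/\partial x_e$ is a torus-invariant vector field and
\[
\chi_0=ft^{-1}w^{14},\qquad\chi_1=ft^2w^{25}.
\]
We check that $\delta_e$ is regular in codimension one.

The orders of $\chi_0$ along $S_0,E_0,E_3,E_2,E_1,S_\infty$ are
$14,-1,0,7,15,24$. The orders of $\chi_1$ along
$S_0,E_0,E_4,E_3,E_2,E_1,S_\infty$ are $25,2,0,-1,2,7,13$. In each case the only
pole is on $\{x_e=0\}$, where $\delta_e$ is visibly regular.

Along $C_i,B_i,B_i'$, the function $\chi_e$ has order at least $2$ by
Lemma~\ref{lem:order}. Let $T=t-t_i$, let $v$ be a local equation of the marked
section, and let $\tau$ be a local generator of $L$. Over a general point of one
of these three curves, the cone has local coordinates
\[
T,\qquad (v-cT)/T^a,\qquad \tau T^b
\]
for suitable $c\in\kk$, $a\in\{1,2\}$ and $b\in\{15,22\}$. The functions
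$\theta_eT$, $\theta_ev$ and $\theta_e\tau/\tau$ are regular on $\Sigma$ near the
blown-up point. So $\theta_e$ has a pole of order at most $2$, and $\delta_e$ is
regular.

Along $F$, the order of $\chi_e$ is $M$ plus a constant, while the pole order of
$\theta_e$ is bounded independently of $M$.

By normality, $\delta_e$ is a derivation of the section ring. This ring is
contained in $\kk[\tau_e^{\pm1},x_e,z_e]$, so $\delta_e$ is locally nilpotent. It
has degree one, so $\gamma_e=\exp\delta_e$ fixes the vertex.
\end{proof}

\begin{proposition}\label{prop:multi}
There is a function $h$ on $\widetilde X$ that vanishes at the vertex, has no zeros
on $\pi^{-1}(E\setminus\{y_1\})$, and has a flexible generic fiber.
\end{proposition}
\begin{proof}
Take the section $g=ft^6w^{35}$ of $H'$ in a $0$-frame. By Lemma~\ref{lem:order},
for $M\gg0$ its non-vanishing locus is the toric plane of $Y'$ centered at
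$E_3\cap E_2$. This plane contains $E_3\setminus\{y_0\}$ as a coordinate line. Put
$h=g\circ\gamma_0\in\kk[X']$ and $K=\kk(h)$.

The automorphism $\gamma_0$ preserves the cone over $E_3$. So the generic fiber of
$h$ on $X'$ is a plane $\Spec K[\xi,\eta]$, in which this cone cuts out the line
$\{\eta=0\}$.

Let $\ell$ be the ray over $y_0$. Since
$\gamma_0(\tau_0,0,0)=(\tau_0,\tau_0,0)$, the curve $\gamma_0(\ell)$ lies over
$E_3\setminus\{y_0\}$. Thus $h$ has no zeros on $\ell$. It vanishes at the vertex,
so it is non-constant on $\ell$. The generic point of $\ell$ is therefore a closed
point of our plane, with ideal $(\eta,p(\xi))$ for an irreducible polynomial
$p\in K[\xi]$.

Equation \eqref{eq:compare} gives a morphism $\widetilde X\to X'$. It sends the
cone over $E_3$ to the vertex, and elsewhere it is the base change of
$\rho\colon Y\setminus E_3\to Y'$. Pull $h$ back to $\widetilde X$. Every ray over
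$E\setminus\{y_1\}$ maps isomorphically onto $\ell$, so $h$ has no zeros on it.

The generic fiber of $h$ on $\widetilde X$ is obtained from $\Spec K[\xi,\eta]$ by
blowing up $(\eta,p)$ and removing the strict transform of $\{\eta=0\}$. It is the
surface $\{\eta\zeta=p(\xi)\}$, which is flexible by Lemma~\ref{lem:dan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}(i)]
Let $h$ be as in Proposition~\ref{prop:multi}. The automorphism $\gamma_1$ sends
the ray over $y_1$ into $\pi^{-1}(E\setminus\{y_1\})$. So $h\circ\gamma_1$ is
non-zero on that ray, and its generic fiber is flexible as well.

The rings $\kk[X]$ and $\kk[\widetilde X]$ agree in large degrees. Hence high
powers of $h$ and $h\circ\gamma_1$ lie in $\kk[X]$. Passing to a power leaves the
generic fiber unchanged and only replaces its ground field by a subfield of finite
index, so flexibility is preserved. We obtain two flexible multicharts covering
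$E$. Together with the planes of Proposition~\ref{prop:planes} they cover $Y$, and
Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Weighted cones}\label{sec:weighted}

On the cone of Theorem~\ref{thm:surface}, the homogeneous actions still have an
open orbit. For other positive gradings even this can fail. The following example
uses Danielewski's fiber product construction, as in \cite{D}. For gradings with
non-constant functions of degree zero, a gap between homogeneous and arbitrary
LNDs was pointed out by Liendo \cite{L}.

\begin{proposition}
Let $X=\{x^2y=z^6+t^9\}\subset\A^5$, with coordinates $x,y,z,t,w$ of degrees
$6,6,3,2,6$. Then $X$ is flexible, but every homogeneous LND annihilates $x$.
\end{proposition}
\begin{proof}
The generic fiber of $x$ is an affine space. The generic fiber of $t$ is
$\{x^2y=p(z)\}\times\A^1_w$, where $p$ has no multiple roots. The map
\[
(x,y,z,w)\mapsto(\eta,\zeta,\xi)=\bigl(x,\;p(z+xw)/x,\;z+xw\bigr)
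\]
onto $\{\eta\zeta=p(\xi)\}$ is a torsor for the free $\G_a$-action of
$x^2\partial_z+p'\partial_y-x\partial_w$. The base is affine, so the torsor is
trivial, and the generic fiber is flexible by Lemma~\ref{lem:dan}. The same
argument applies to the generic fiber of $z$. The common zero locus of $x,z,t$ is
the singular locus of $X$. Hence $X$ is flexible by Remark~\ref{rem:general}.

Let $\partial$ be a homogeneous LND of degree $e$. Recall that $a\mid\partial^ra$
with $r\geq1$ forces $\partial^ra=0$. Likewise, $a\mid\partial b$ and
$b\mid\partial a$ force $\partial a=0$ or $\partial b=0$. Both facts follow by
comparing degrees along a general orbit.

Homogeneous functions of odd degree are divisible by $z$, and those of degree
prime to $3$ are divisible by $t$. Therefore $\partial^2z=0$. One of the numbers
$2+e$ and $2+2e$ is prime to $3$, so $\partial^2t=0$ too. If $e$ is even, then
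$\partial z=0$. If $3\mid e$, then $\partial t=0$. In the remaining case
$z\mid\partial t$ and $t\mid\partial z$, so again one of the two vanishes.

Along a general orbit, one of $z,t$ is thus a non-zero constant and the other has
degree at most one. So $x^2y=z^6+t^9$ has no multiple roots, and $x$ is constant on
the orbit.
\end{proof}

We do not know whether this can happen for a very ample polarization.

\begin{question}
Let $X$ be a flexible cone over a projective variety embedded by a very ample
divisor. Does the group generated by the homogeneous $\G_a$-actions have an open
orbit?
\end{question}

Polar subsets do not change when $H$ is replaced by a multiple. The shears of
Lemma~\ref{lem:shears}, however, do not descend to the cones for $dH$ with
$d\geq2$.

\begin{question}
For the surface of Theorem~\ref{thm:surface}, is the cone with respect to $dH$
flexible for every $d\geq1$?
\end{question}

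\end{document}
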